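# Perimeter law for the topological charge in orbital skyrmion glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Larkin–Imry–Ma glass of a chiral superfluid, the skyrmion number inside a loop of length $L$ fluctuates as $\langle Q_2^2\rangle\sim L^m$. Dimensional estimates gave $m=2$ in two dimensions and $m=1$ in three. We derive the exponent from the energy functional, with no assumption on the correlations of the texture. Stability against the creation of skyrmion rings bounds the coarse-grained current by the Feynman critical velocity on every scale. As a result, the mean square circulation of the mass current obeys a perimeter law in every ground state, for any anisotropy potential. When the current is proportional to the superfluid velocity, the same law holds for $Q_2$, with a coefficient that is strictly positive for independent random anisotropy of any strength. Then $m=1$ in both dimensions. In a lattice model the law holds at every positive temperature, including the normal phase, so the exponent is not a test of superfluidity.

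## 1 Introduction

When superfluid ³He-A is confined in aerogel, the random anisotropy of the strands removes the long-range order of the orbital vector $\hat{\bf l}$ [2,3]. The resulting Larkin–Imry–Ma (LIM) state is a glass of skyrmions. By the Mermin–Ho relation [4], each skyrmion is also a continuous vortex. The net number $Q_2$ of skyrmions threading a loop of length $L$ is described by an exponent $m$:

$$\langle Q_2^2\rangle\sim (L/\xi_{\rm LIM})^m . \tag{1}$$

Independent skyrmions would give $m=2$, which led to the proposal that the LIM state is not superfluid [5]. Volovik later remarked that the energy of superflow should suppress the skyrmions [6]. Volovik, Rysti, Mäkinen and Eltsov [1] obtained $m=2$ in 2D and $m=1$ in 3D, and inferred from the second value that superfluidity survives. Their estimates assume that the relevant fields decorrelate beyond $\xi_{\rm LIM}$, and do not use the energy.

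Surface laws are familiar in Coulomb systems. They follow from screening when correlations decay fast enough [7]. For vortices in the pure 2D XY model, the perimeter law was predicted by Dhar [8] and found numerically on both sides of the transition [9]. Without assumptions on correlations, charge fluctuations have been bounded for Coulomb gases of point particles [10–12]. These results do not cover a skyrmion glass, where vorticity is a continuous nonlinear function of the texture, forms lines in 3D, and is pinned by disorder.

Here we prove the following.

(i) In every ground state, the circulation of the mass current obeys a perimeter law. This holds for any anisotropy potential and any positive definite gradient energy. In 3D the coefficient does not depend on the shape of the loop.

(ii) If the current is proportional to the superfluid velocity, the law holds for $Q_2$. For independent random anisotropy its coefficient is strictly positive. This establishes $m=1$ in 3D, and **replaces $m=2$ by $m=1$ for the orbital glass in 2D**.

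(iii) If the loop is blurred over its own size, the mean square drops to $O(\ln^2L)$. The perimeter bound also extends to metastable glasses, up to an explicit length.

(iv) In a lattice model that allows hard-core vortices, $m=1$ at every positive temperature, whether or not the state is superfluid.

The main step turns Feynman's vortex-ring argument [13] into an inequality valid on an arbitrary texture, using the coreless vortex of Refs. [14]. The passage from the spectrum to a sharp loop adapts a method known for point processes [15–17].

The model is set up in Sec. 2, and the Feynman bound is derived in Sec. 3. The perimeter law is in Sec. 4. Nonzero temperature and superfluidity are treated in Sec. 5.

## 2 Orbital skyrmion glass

### 2.1 Topological charge and energy

The sample is a periodic box of side $L_0$ in dimension $d=2$ or $3$. The orbital order parameter, including its phase, is a triad $R=(\hat{\bf e}_1,\hat{\bf e}_2,\hat{\bf l})\in SO(3)$. We require $\nabla R$ to be square integrable, which excludes singular vortices. In units $\hbar/2m_3=1$,

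$$v_i=\hat{\bf e}_1\cdot\partial_i\hat{\bf e}_2,\qquad |\nabla R|^2=2v^2+2|\nabla\hat{\bf l}|^2,\qquad \partial_iv_j-\partial_jv_i=\hat{\bf l}\cdot(\partial_i\hat{\bf l}\times\partial_j\hat{\bf l}). \tag{2}$$

The last relation holds in the sense of distributions. For almost every position of a loop it gives

$$Q_2=\frac1{4\pi}\oint{\bf v}\cdot d{\bf x}. \tag{3}$$

Let $Z(\alpha)$ be the rotation about the third axis for which $R\to RZ(\alpha)$ multiplies $\psi=\hat{\bf e}_1+i\hat{\bf e}_2$ by $e^{i\alpha}$. Let $Y(\eta)$ be the rotation about the second axis.

The energy is

$$F=\int\big[f+U({\bf x},\hat{\bf l})\big]\,d^dx,\qquad \kappa|\nabla R|^2\le f\le|\nabla R|^2 . \tag{4}$$

Here $f$ is a quadratic form in $({\bf v},\nabla\hat{\bf l})$ with coefficients continuous in $\hat{\bf l}$, and $\kappa>0$. The upper bound fixes the unit of energy. The Ginzburg–Landau energy of ³He-A, $f\propto|\nabla\psi|^2+2|\nabla\cdot\psi|^2$, is of this type.

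The potential $U\ge0$ is measurable in ${\bf x}$ and continuous in $\hat{\bf l}$, and $u({\bf x})=\max_{\hat{\bf l}}U$ is integrable. It is otherwise arbitrary. A frozen spin vector $\hat{\bf d}({\bf x})$ only adds to $U$.

The mass current is ${\bf j}=\partial f/\partial{\bf v}$. We speak of *isotropic flow* when

$$f=\tfrac12\rho v^2+f_l(\hat{\bf l},\nabla\hat{\bf l}),\qquad {\bf j}=\rho{\bf v}, \tag{5}$$

with arbitrary splay, twist and bend constants in $f_l$. The one-constant approximation $f\propto|\nabla\psi|^2$ is an example.

Below, $C$ and $c$ denote positive constants that depend only on $\kappa$ and the shape of the loop, unless stated otherwise. They never depend on $L_0$. Define

$$w=|\nabla R|^2+u,\qquad \xi^{-2}=\overline w, \tag{6}$$

where the bar is the sample average. Since $f$ is a positive quadratic form, $j^2\le Cw$. Comparison with a uniform texture shows that a ground state has $\overline w\le(1+1/\kappa)\overline u$, so $1/\xi$ stays bounded as the sample grows.

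We call a texture *stable up to $L_s$*, with $L_s\le L_0/2$, if no change inside a ball of radius $L_s$ lowers $F$. A ground state is stable up to $L_0/2$. Varying the phase shows that every stable texture has $\nabla\cdot{\bf j}=0$.

All the upper bounds below hold for each individual $U$. They also hold, with the same proofs, when every average includes a disorder average.

### 2.2 Fluctuations of circulation

Fix a smooth simple closed curve $\gamma(s)$ of unit length, parametrized by arc length. In 2D we take a circle. Dilate it to length $L$, and let $\langle\cdots\rangle$ be the average over its position and over its orientation in $O(d)$.

Let $\Gamma$ be the circulation of a square-integrable periodic field around this loop. Let $S({\bf p})$ be the squared modulus of the transverse part of its Fourier coefficient. Then $\langle\Gamma\rangle=0$ and

$$\langle\Gamma^2\rangle=\frac{L^2}{d-1}\sum_{{\bf p}\ne0}S({\bf p})\,G(pL). \tag{7}$$

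Here $G(t)\le1$ is the average of $|\oint_\gamma e^{i{\bf q}\cdot{\bf x}}d{\bf x}|^2$ over $|{\bf q}|=t$. Indeed, the position average is Parseval's identity. The vector $\oint e^{i{\bf p}\cdot{\bf x}}d{\bf x}$ is perpendicular to ${\bf p}$, and the orientation average distributes it equally over the $d-1$ transverse directions.

In 3D, put $\delta=|\gamma(s)-\gamma(s')|$. Then

$$tG(t)=\oint\!\!\oint\dot\gamma(s)\cdot\dot\gamma(s')\,\frac{\sin t\delta}{\delta}\,ds\,ds'=\int_0^\infty\nu(\delta)\frac{\sin t\delta}{\delta}\,d\delta ,$$

where $\nu$ is the image of the signed measure $\dot\gamma(s)\cdot\dot\gamma(s')\,ds\,ds'$ under the map $\delta$.

This image has an integrable density. To see this, note that $\partial_s\partial_{s'}\delta^2=-2\dot\gamma(s)\cdot\dot\gamma(s')$. Where the weight is nonzero, the critical points of $\delta$ therefore lie on curves, and so form a null set.

Small $\delta$ arises only near $s=s'$, which gives $\nu(\delta)=2+O(\delta^2)$. The Dirichlet integral and the Riemann–Lebesgue lemma now yield

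$$tG(t)\le C,\qquad tG(t)\to\pi\quad(t\to\infty,\ d=3). \tag{8}$$

In 2D one has $G(t)=J_1^2(t/2\pi)$. The asymptotics of the Bessel function give

$$tG(t)\le C,\qquad \frac1t\int_t^{2t}t'G(t')\,dt'\to2\quad(t\to\infty,\ d=2). \tag{9}$$

### 2.3 Smoothness does not fix the exponent

The absence of singular defects and a finite $\overline{v^2}$ are not enough for $m=1$. Consider the layered textures

$$R=Z(k_0x_1)\,Y(\beta(x_2)),\qquad {\bf v}=k_0\cos\beta(x_2)\,\hat{\bf x}_1 . \tag{10}$$

For $1<m<2$ take $L_0=2^{n_0+1}\pi/k_0$ and

$$\cos\beta=c_m\sum_{n=0}^{n_0}2^{-n(1-m/2)}\cos(2^{-n}k_0x_2),$$

with $c_m$ so small that $|\cos\beta|\le1/2$. This texture is smooth, and $|\nabla R|/k_0$ is bounded independently of $n_0$.

For a circle, $G\le C\min(1,1/t)$, and $G\ge c$ on $1\le t\le2$. The sum (7) is therefore dominated by $2^n\sim k_0L$. It gives $\langle Q_2^2\rangle\asymp(k_0L)^m$ for $1\le k_0L\le2^{n_0}$. Every exponent between 1 and 2 thus occurs, and the energy must be used to select one.

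## 3 Feynman bound in a disordered texture

### 3.1 Skyrmion ring

Let $z$ be one Cartesian coordinate, and let $x_\perp\ge0$ be the distance from the $z$ axis. For a ring of radius $b$, introduce polar coordinates about its centre line:

$$\varrho e^{i\vartheta}=(x_\perp-b)+iz,\qquad -\pi<\vartheta\le\pi .$$

The angle $\vartheta$ jumps by $2\pi$ across the disc $\Sigma=\{z=0,\ x_\perp<b\}$. In 2D the ring is a pair of points and $\Sigma$ is the segment joining them.

Take a cutoff $\chi$ equal to 1 for $|{\bf x}|\le3b/2$ and to 0 for $|{\bf x}|\ge2b$, with $|\nabla\chi|\le C/b$. Put $\Theta=\chi\vartheta$, and let ${\bf a}=\nabla\Theta$ away from $\Sigma$. Then $|{\bf a}|\le C/\varrho$. For a core radius $r\le b/2$ this gives

$$\int_{\varrho>r}a^2\le Cb^{d-2}\ln\frac br,\qquad \int_{\varrho<r}|{\bf a}|\le Cb^{d-2}r . \tag{11}$$

For any smooth divergence-free field ${\bf J}$, integration by parts leaves only the jump:

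$$\int{\bf J}\cdot{\bf a}\,d^dx=-2\pi\int_\Sigma J_z . \tag{12}$$

The two skyrmion rings of opposite circulation are

$$g_\pm=Z(\pm\Theta)\,Y(\eta)\,Z(\pm\Theta),\qquad \eta=\pi\max(0,1-\varrho/r). \tag{13}$$

They equal the identity for $|{\bf x}|\ge2b$. They are continuous across $\Sigma$, because $Z(\pi)=Z(-\pi)$.

They are also nonsingular on the centre line, because $Z(\alpha)Y(\pi)Z(\alpha)=Y(\pi)$. More precisely, this identity implies $|\partial g_\pm/\partial\Theta|\le C(\pi-\eta)=C\pi\varrho/r$ in the core. That factor cancels the $1/\varrho$ in $\nabla\Theta$, so $|\nabla g_\pm|\le C/r$ for $\varrho<r$.

### 3.2 Energy of a ring

Let $R$ be stable up to $L_s\ge2b$. Insert a ring centred at ${\bf y}$ by replacing $R({\bf y}+{\bf x})$ with $R({\bf y}+{\bf x})g_\pm({\bf x})$.

Outside the core this is a pure phase rotation. It leaves $\hat{\bf l}$ and the pinning energy unchanged, and sends ${\bf v}\to{\bf v}\pm2{\bf a}$. Inside the core, the new energy density is at most $2|\nabla R|^2+2|\nabla g_\pm|^2+u$, and the old one is nonnegative. Stability therefore requires, for both signs,

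$$0\le\pm2\int_{\varrho>r}{\bf j}({\bf y}+{\bf x})\cdot{\bf a}({\bf x})\,d^dx+8\int_{\varrho>r}a^2\,d^dx+C\int_{\varrho<r}\big[w({\bf y}+{\bf x})+r^{-2}\big]d^dx . \tag{14}$$

We have no pointwise control of $w$, so we average over the position of the ring. Fix ${\bf x}_0$, and let $W({\bf x}_0)$ be the mean of $w$ over the ball of radius $3b$ about it. Average Eq. (14) over ${\bf y}={\bf x}_0+{\bf y}'$, with a smooth probability density $\phi({\bf y}')\le Cb^{-d}$ supported in $|{\bf y}'|<b$.

For $|{\bf x}|\le2b$, this replaces $w$ by a quantity at most $CW$. It replaces ${\bf j}$ by a smooth divergence-free field ${\bf J}$ with $|{\bf J}|\le CW^{1/2}$. Equations (11) and (12) then give

$$4\pi\Big|\int_\Sigma J_z\Big|\le Cb^{d-2}\Big[\ln\frac br+1+r^2W+rW^{1/2}\Big].$$

Choose $r=\min(b/2,W^{-1/2})$ and divide by the area of $\Sigma$. We obtain the **Feynman bound**

$$\Big|\int K_b({\bf x})\,j_z({\bf x}_0+{\bf x})\,d^dx\Big|\le\frac Cb\,\ln\big(e+b^2W({\bf x}_0)\big). \tag{15}$$

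Here $K_b$ is the convolution of $\phi$ with the uniform distribution on $\Sigma$. It is a probability density supported in $|{\bf x}|\le2b$. The bound holds at every ${\bf x}_0$ and for each coordinate direction $z$.

### 3.3 Spectrum of the current

From now on $S({\bf p})$ is the spectrum of ${\bf j}$. Let $M(k)=\sum_{0<p\le k}S({\bf p})$.

Square Eq. (15) and average over ${\bf x}_0$. On the right, $\ln^2(e+t)$ is concave for $t\ge0$, so Jensen's inequality replaces $W$ by $\overline W=\xi^{-2}$. On the left we use Parseval's identity, together with $|\hat K_b({\bf p})|\ge\cos1$ for $p\le1/2b$.

Summing over the directions $z$ and putting $k=1/2b$, we find

$$M(k)\le Ck^2\ln^2\Big(e+\frac1{k\xi}\Big)\quad\text{for }k\ge1/L_s,\qquad M(\infty)\le\overline{j^2}\le C\xi^{-2}. \tag{16}$$

For a ground state $1/L_s=2/L_0$ lies below the smallest nonzero wave number. Then Eq. (16) holds for all $k>0$.

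## 4 Fluctuations of $Q_2$ in the orbital glass

In this section $\Gamma=\oint{\bf j}\cdot d{\bf x}$. For isotropic flow, $\Gamma=4\pi\rho\,Q_2$.

### 4.1 Equilibrium glass in 3D and 2D

Consider any ground state, and define

$$\sigma=c_d\sum_{{\bf p}\ne0}\frac{S({\bf p})}{p},\qquad c_3=\frac\pi2,\quad c_2=2 . \tag{17}$$

Summation by parts and Eq. (16) control the long waves:

$$\sum_{0<p\le k}\frac{S({\bf p})}p=\frac{M(k)}k+\int_0^k\frac{M(k')}{k'^2}dk'\le Ck\ln^2\Big(e+\frac1{k\xi}\Big). \tag{18}$$

The remaining modes contribute at most $j_0^2/k$, where $j_0^2=\overline{j^2}$. Choosing $k=j_0/\ln(e+1/j_0\xi)$ gives

$$\sigma\le Cj_0\ln\Big(e+\frac1{j_0\xi}\Big)\le\frac C\xi . \tag{19}$$

By Eqs. (7)–(9), $\langle\Gamma^2\rangle\le C\sigma L$ for every $L$, in both dimensions.

To obtain the asymptotics in 3D, write

$$\frac{\langle\Gamma^2\rangle}L-\sigma=\frac12\sum_{{\bf p}\ne0}\frac{S({\bf p})}p\,\big[pL\,G(pL)-\pi\big],$$

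and split the sum at $k=(L\xi)^{-1/2}$. By Eq. (18), the part $p\le k$ is at most $C\xi^{-1}(\xi/L)^{1/2}\ln^2(e+L/\xi)$. By Eq. (19), the part $p>k$ is at most $C\xi^{-1}\sup|tG(t)-\pi|$, with the supremum over $t\ge(L/\xi)^{1/2}$. This proves the **perimeter law**

$$\Big|\frac{\langle\Gamma^2\rangle}L-\sigma\Big|\le\frac1\xi\,\varepsilon\Big(\frac L\xi\Big),\qquad d=3. \tag{20}$$

The function $\varepsilon(t)$ tends to zero as $t\to\infty$. It depends only on $\kappa$ and the shape of the loop, and not on the potential, the ground state or the sample size.

In 2D the same splitting, with Eq. (9), gives

$$\Big|\frac1L\int_L^{2L}\frac{\langle\Gamma^2\rangle_{L'}}{L'}\,dL'-\sigma\Big|\le\frac1\xi\,\varepsilon\Big(\frac L\xi\Big),\qquad d=2. \tag{21}$$

The average over the radius removes the oscillations that Bragg peaks would produce. The upper bound $\langle\Gamma^2\rangle\le CL/\xi$ needs no such average, and it already excludes $m=2$.

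The linear term comes from the sharpness of the loop. Let $\Gamma_{\rm blur}$ be the circulation averaged over Gaussian displacements of the loop, of width $L$. This multiplies $S({\bf p})$ by $e^{-p^2L^2}$. Using $G\le1$ and Eq. (16),

$$\langle\Gamma_{\rm blur}^2\rangle\le L^2\int_0^\infty M(k)\,2kL^2e^{-k^2L^2}dk\le C\ln^2(e+L/\xi). \tag{22}$$

### 4.2 Random anisotropy gives a nonzero coefficient

For isotropic flow, $\sigma$ vanishes exactly when the skyrmion density vanishes identically. We now show that for random anisotropy it stays bounded away from zero as $L_0\to\infty$.

Let $L_0$ be an integer and $U=\hat{\bf l}\cdot h\,\hat{\bf l}$. The tensor $h\ge0$ is constant on unit cells. Its values on different cells are independent and identically distributed, with finite mean norm. We assume that for some $D>0$, however small, the support of the distribution contains $D(1-{\bf n}{\bf n}^T)$ for every unit vector ${\bf n}$.

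This covers a random easy axis, a Gaussian tensor shifted by its lowest eigenvalue, and the random-cylinder model [6] with at least two strands per cell. Averages now include the disorder, for any measurable choice of ground state. Constants may also depend on the distribution of $h$. The idea is that rare regions force a texture with nonzero skyrmion density.

*Rare regions.* Take a large integer $N$. Let $R_*$ be the texture (10) with $k_0=2\pi/N$ and $\beta=2\pi x_2/N$, and let ${\bf n}({\bf x})$ be its orbital vector. Let $B_t$ be the ball of radius $t$ about a lattice point, taken as the origin, and assume $L_0>4N^2$.

Consider the event that in every cell meeting $B_{N^2+1}$, the tensor $h$ is within $N^{-2}$ of $D(1-{\bf n}{\bf n}^T)$, with ${\bf n}$ evaluated at the centre of the cell. Its probability $P_N>0$ does not depend on $L_0$. On this event, inside the ball,

$$U\le C,\qquad U({\bf x},{\bf n}({\bf x}))\le CN^{-2},\qquad U({\bf x},\hat{\bf l})\ge\tfrac D2|\hat{\bf l}\times{\bf n}|^2-CN^{-2}. \tag{23}$$

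*Energy in the rare region.* We use two known facts about maps with square-integrable gradient.

- A map from a ball to $SO(3)$ lifts to a map of the same class into $S^3\subset\mathbb R^4$ [18].
- Suppose a map from a spherical shell into the unit ball of $\mathbb R^4$ has its boundary values on $S^3$. Then there is an $S^3$-valued map with the same boundary values, whose Dirichlet energy is larger by at most an absolute factor [19]. One projects onto $S^3$ from an interior point ${\bf P}$ and averages over ${\bf P}$, using the local integrability of $|{\bf P}|^{-2}$ in $\mathbb R^4$.

Let $E(t)$ be the energy of the ground state in $B_t$, and take $N^2\le t<s\le N^2+1$. Interpolate linearly between the lifts of $R_*$ and $R$ across the shell $B_s\setminus B_t$, and project onto $S^3$. This gives a trial texture equal to $R_*$ in $B_t$ and to $R$ outside $B_s$.

By Eq. (23), its energy in $B_t$ is at most $CN^{2d-2}$. The shell has volume at most $CN^{2d-2}$. Minimality therefore gives

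$$E(t)\le E(s)\le C\,[E(s)-E(t)]+CN^{2d-2}(s-t)^{-2}.$$

Hence $E(t)\le\theta E(s)+CN^{2d-2}(s-t)^{-2}$ with a constant $\theta<1$. Iterate this along $t_i=N^2+1-\tau^i$, where $\theta<\tau^2<1$. The resulting geometric series converges, and $E(N^2)\le CN^{2d-2}$.

The ball $B_{N^2}$ contains at least $cN^d$ period cubes of $R_*$. One of them thus has energy at most $CN^{d-2}$. After rescaling it to the unit cube, Eq. (23) gives

$$\int|\nabla R|^2\le C,\qquad \int|\hat{\bf l}\times{\bf n}|^2\le CN^{-2}. \tag{24}$$

*Vorticity in that cube.* Take any sequence of triads obeying Eq. (24) with $N\to\infty$. A subsequence converges strongly in $L^2$, with weakly convergent gradients. The limit has $\hat{\bf l}=\pm{\bf n}$. The sign is constant, since $\hat{\bf l}\cdot{\bf n}$ has a square-integrable gradient.

The velocity $\hat{\bf e}_1\cdot\nabla\hat{\bf e}_2$ converges weakly, being the product of a bounded, strongly convergent factor and a weakly convergent one. By Eq. (2), the vorticity $\omega=\partial_1v_2-\partial_2v_1$ therefore converges as a distribution to $\pm4\pi^2\sin2\pi x_2$.

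Let $\varphi\ge0$ be a fixed smooth bump of radius $1/16$. Let ${\bf y}$ range over the closed ball of radius $1/16$ about the point with $x_2=1/4$ and all other coordinates $1/2$. On the support of $\varphi(\cdot-{\bf y})$ we have $\sin2\pi x_2\ge1/\sqrt2$. By the compactness just shown, for all large $N$, Eq. (24) implies

$$\Big|\int\varphi({\bf x}-{\bf y})\,\omega({\bf x})\,d^dx\Big|\ge c\quad\text{for all these }{\bf y}. \tag{25}$$

*Conclusion.* Fix one such $N$ and return to the original units. Denote the smoothed vorticity by $\omega_\varphi$. The rare region may be centred at any lattice point, and each point of the sample lies in at most $CN^{2d}$ of these balls. Summing over the centres gives $\overline{\omega_\varphi^2}\ge c_NP_N$.

On the other hand, $p^3|\hat\varphi({\bf p})|^2$ is bounded, so Parseval's identity gives $\overline{\omega_\varphi^2}\le C_N\sigma$. Thus

$$0<\sigma_{\min}\le\sigma\le C/\xi\qquad\text{for all large }L_0, \tag{26}$$

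where $\sigma_{\min}$ does not depend on $L_0$. Together with Eqs. (20) and (21), this proves $m=1$ for isotropic flow in both dimensions, at any strength of the random anisotropy.

### 4.3 Nonequilibrium glass

Suppose the texture is stable only up to $L_s$, and define $\xi$ by Eq. (6) for this texture. In Eq. (7), the modes $p\le1/L_s$ contribute at most $L^2M(1/L_s)$. The others contribute at most $CL\int_{1/L_s}^\infty M(k)k^{-2}dk$. Equation (16) gives

$$\langle\Gamma^2\rangle\le C\,\frac L\xi+C\,\frac{L^2}{L_s^2}\ln^2\Big(e+\frac{L_s}\xi\Big). \tag{27}$$

For $L_s\gg\xi$, the perimeter bound therefore persists up to $L\sim L_s^2/[\xi\ln^2(L_s/\xi)]$. This is far beyond the length on which the glass has equilibrated.

## 5 Skyrmions and vortices at nonzero temperature

### 5.1 Perimeter law in the Gibbs state

Place a triad on each site of a periodic square or cubic lattice of unit spacing, and set

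$$v_{xy}=\arg(\psi_x^*\cdot\psi_y)\in(-\pi,\pi],\qquad H=\frac\rho2\sum_{\rm links}v_{xy}^2+H_0[\hat{\bf l}]. \tag{28}$$

Here $H_0$ is any bounded measurable function of the orbital configuration, and it contains the disorder. The Gibbs weight is $e^{-H/T}$ with respect to Haar measure. The circulation around a plaquette is the solid angle spanned by $\hat{\bf l}$, plus $2\pi$ times the number of hard-core vortices. Averages now include the thermal one.

To treat loops of any orientation, we extend $v$ to the continuum. Each $v_i$ is taken constant along its link and interpolated linearly in the transverse directions. This preserves line integrals along links and maps lattice gradients to gradients. It multiplies each Fourier component by a factor of modulus at most 1. Now $S$, $M$, $\sigma$ and $\Gamma$ refer to this extended field.

Let $a$ be a lattice gradient $\nabla\Theta$ plus $2\pi$ times an integer link field. The map $\psi_x\to e^{i\Theta_x}\psi_x$ preserves Haar measure and $\hat{\bf l}$, and the new link variables satisfy $|v'|\le|v+a|$. Hence $\Delta H\le\rho(v,a)+\rho\|a\|^2/2$.

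Since $\langle e^{-\Delta H/T}\rangle=1$, and $-a$ is also allowed, we have $\langle e^{\pm\rho(v,a)/T}\rangle\le e^{\rho\|a\|^2/2T}$. The probability that $|(v,a)|$ exceeds $\|a\|^2/2+t$ is thus at most $2e^{-\rho t/T}$, and

$$\langle(v,a)^2\rangle\le C\big(\|a\|^2+T/\rho\big)^2 . \tag{29}$$

Centre the disc $\Sigma$, of radius $1\le b\le L_0/4$, at the midpoint of a link along $z$. Let $1_\Sigma$ be the indicator of the links crossing it. Take $a=2\pi\Pi1_\Sigma$, where $\Pi$ projects orthogonally onto divergence-free link fields.

This $a$ has the least norm among the fields that differ from $2\pi1_\Sigma$ by a gradient. Sampling the function $\Theta$ of Sec. 3.1 on the sites gives one such field, bounded by $C/(1+\varrho)$ and supported within distance $2b+1$ of the centre. Therefore $\|a\|^2\le Cb^{d-2}\ln(e+b)$.

Now $(v,a)=2\pi(\Pi v,1_\Sigma)$, and $|\hat1_\Sigma({\bf p})|\ge cb^{d-1}$ for $p\le1/b$. Averaging Eq. (29) over lattice translations of $\Sigma$, and summing over directions, we obtain

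$$M(k)\le Ck^2\big[\ln(e+1/k)+T/\rho\big]^2\quad(k\le1),\qquad M(\infty)\le d\pi^2 . \tag{30}$$

The restriction $b\le L_0/4$ is harmless, since there are no nonzero modes with $p<4/L_0$. Equation (30) is Eq. (16) with $\xi=1$ and a constant depending on $T/\rho$. So Eqs. (20)–(22) hold in every such Gibbs state.

The coefficient is again positive. Condition on everything except the four phases at the corners of one plaquette. Their conditional density is at least $e^{-C\rho/T}$ times the uniform one. For uniform phases, three of the link variables are independent and uniform, and their sum exceeds $2\pi$ with probability $1/48$. The plaquette circulation then exceeds $\pi$, so its mean square is at least $ce^{-C\rho/T}$.

In the first Brillouin zone, the Fourier coefficients of the extended vorticity are those of the plaquette circulations, times factors of modulus at least $(2/\pi)^4$. It follows that

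$$ce^{-C\rho/T}\le\sigma\le C(1+T/\rho)^2, \tag{31}$$

uniformly in $H_0$ and $L_0$.

### 5.2 Superfluidity and the loop function

Twist the phase by $\alpha$ across a plane of the sample. In a superfluid, a small twist costs a free energy of order $\rho_s\alpha^2L_0^{d-2}$.

For small $\rho/T$, the integral over the phases at fixed $\hat{\bf l}$ has a convergent high-temperature expansion in connected sets of links [20], uniformly in $\hat{\bf l}$. For any set that does not wind around the sample, the twist can be removed by a phase rotation. The logarithm of the phase integral therefore changes by at most $CL_0^de^{-cL_0}$, for every $\hat{\bf l}$. The same bound then holds for the full partition function.

This state is normal, yet it has $m=1$ by Eq. (31). So $m=1$ does not imply superfluidity. For the pure 2D XY model this was already seen in Refs. [8,9].

The argument of Ref. [1] passes through the loop function $\mathcal L(\lambda)=\langle e^{i\lambda\Gamma}\rangle$, following Toulouse [21]. Its decay is also restricted in every phase. Since $|\Gamma|\le\tau_0=\sqrt d\,\pi L$, the function $e^{i\lambda\tau_0}\mathcal L(\lambda)$ is analytic and bounded by 1 in the upper half-plane. At $\lambda=i$ it is at least $e^{-\tau_0}$, because $\langle\Gamma\rangle=0$. The Poisson–Jensen inequality gives

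$$\frac1\pi\int_{-\infty}^\infty\frac{-\ln|\mathcal L(\lambda)|}{1+\lambda^2}\,d\lambda\le\sqrt d\,\pi L . \tag{32}$$

By Fatou's lemma, an area law for $\mathcal L$ can hold only on a set of $\lambda$ of measure zero, even in the normal state.

## 6 Discussion

The perimeter law in the orbital glass follows from stability alone. A skyrmion ring of radius $b$ costs an energy of order $b^{d-2}\ln b$ in any texture, while it can gain $b^{d-1}$ times the mean current through it. The anisotropy acts only on the core of the ring, so it cannot sustain the large-scale currents that $m>1$ requires. This confirms the suggestion of Ref. [6], and shows that for isotropic flow the exponent does not change between 2D and 3D.

The prefactor of Ref. [1] is recovered up to a logarithm from two single-scale estimates, which we have not proved. If $j_0\sim1/\xi_{\rm LIM}$, Eq. (19) gives $\sigma\lesssim\xi_{\rm LIM}^{-1}\ln(e+\xi_{\rm LIM}/\xi)$. If $\langle Q_2^2\rangle\sim1$ at $L\sim\xi_{\rm LIM}$, the inequality $\langle\Gamma^2\rangle\le C\sigma L$ gives $\sigma\gtrsim1/\xi_{\rm LIM}$. The unconditional lower bound (26) is much smaller, since it comes from rare regions.

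Three questions remain open.

1) With the full anisotropic coefficients of ³He-A, Eqs. (20)–(22) and (27) are proved for the circulation of the mass current. They are proved for $Q_2$ only under Eq. (5). In general ${\bf j}$ also contains terms such as $\hat{\bf l}(\hat{\bf l}\cdot{\bf v})$, whose long-wave fluctuations we do not control separately.

2) Spin skyrmions in the $\hat{\bf d}$ field carry no superflow energy, so our argument does not constrain their exponent. We have also not treated the Hopf charge.

3) The normal state of Sec. 5.2 contains hard-core vortices. Our results therefore do not decide whether a glass without such vortices has a nonzero equilibrium superfluid density. They show that its exponent is the same as that of a normal state, so this question needs a calculation of the response to a twist.
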